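\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\def\FF{\mathbb F}
\def\ZZ{\mathbb Z}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\ov{\overline}

\begin{document}

\title{The complexity of tensor and Cartesian decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Las Vegas algorithm is constructed that decides in quasipolynomial time whether an absolutely irreducible matrix group of degree $n$ over a finite field preserves a tensor decomposition, and finds one if it does. For solvable groups, the dependence on the degree is $n^{O(\log n)}$. On the other hand, the Exponential Time Hypothesis implies that the problem cannot be solved in time $n^{O((\log n)^{1-\varepsilon})}$, even for monomial groups of prime power order. Thus, under this hypothesis, the problem is neither polynomial-time solvable nor NP-hard. The same two explicit bounds are proved for the problem of whether the parabolics of a thick association scheme contain a nontrivial Cartesian decomposition of its point set.
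\end{abstract}

\maketitle

\section{Introduction}

An algebraic or combinatorial object can split in two different senses: it can be a direct product, or it can merely preserve a product structure on its underlying set or space. For the first sense, polynomial-time algorithms are known in several categories, for instance for finite groups~\cite{KN,Wi}. Chen and Ponomarenko~\cite{CP} gave such an algorithm for thick coherent configurations. They showed that the tensor decompositions of a coherent configuration come from those Cartesian decompositions of its point set that consist of parabolics and satisfy two extra conditions on products of basis relations. Without these conditions one gets the second sense, which for permutation groups was studied in~\cite{BPS}. This paper is about the complexity of splitting in the second sense, both for sets and for vector spaces.\smallskip

The linear case is one of the basic problems of computing with matrix groups. A \emph{tensor decomposition} of a group $G\le\GL(V)$ is an identification $V=U\otimes W$, with $\dim U,\dim W>1$, under which every element of $G$ is a Kronecker product. Such decompositions give one of the classes in Aschbacher's theorem~\cite{A}, and finding them is a step in the matrix group recognition project~\cite{OB}. The standard procedure, due to Leedham-Green and O'Brien~\cite{LO}, dates from 1997. Central products were treated by Ankaralioglu and Seress~\cite{AS}, and a different general approach was developed by Ryba~\cite{Ry}. To the best of our knowledge, neither a quasipolynomial worst-case upper bound nor a superpolynomial conditional lower bound was known for the general problem. We prove both.

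\begin{theorem}\label{upper}
There is a Las Vegas algorithm which, given $k$ generators of an absolutely irreducible group $G\le\GL(n,q)$, finds a tensor decomposition of $G$ over $\FF_q$ or establishes that none exists, in expected time
$$
\exp\big((\log n)^{O(1)}\big)\cdot(k\log q)^{O(1)}.
$$
If $G$ is solvable, then the first factor can be replaced by $n^{O(\log n)}$.
\end{theorem}

The algorithm uses no discrete logarithms, integer factorization, or constructive recognition of simple groups. For nonsolvable groups, its correctness depends on the classification of finite simple groups.\smallskip

By the \emph{Exponential Time Hypothesis} (ETH) we mean the statement that for some $\delta>0$, no bounded-error randomized algorithm decides the satisfiability of $3$-CNF formulas with $N$ clauses in time $O(2^{\delta N})$; see~\cite{IPZ}. Our reductions are deterministic, so the deterministic form of ETH suffices to exclude deterministic algorithms.

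\begin{theorem}\label{lower}
Let $q>2$ be a fixed prime power and $0<\varepsilon<1$. Under ETH, no algorithm decides in time $n^{O((\log n)^{1-\varepsilon})}$ whether an absolutely irreducible group $G\le\GL(n,q)$, given by $n^{O(1)}$ generators, has a tensor decomposition. This remains true for monomial $r$-groups, where $r$ is any prime divisor of $q-1$.
\end{theorem}

For solvable groups, the two theorems determine the complexity as $n^{(\log n)^{1+o(1)}}$. For arbitrary groups, the power of the logarithm in our upper bound is larger, and we do not know its optimal value. Since the problem is in NP, and a quasipolynomial algorithm for an NP-hard problem would refute ETH, we obtain the following.

\begin{corollary}
Under ETH, tensor decomposability of absolutely irreducible matrix groups over finite fields is a problem in NP that is neither NP-hard nor solvable in randomized polynomial time.
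\end{corollary}

Now consider an association scheme, that is, a homogeneous coherent configuration. A \emph{parabolic} of it is an equivalence relation which is a union of basis relations, and the scheme is \emph{thick} if all irreflexive basis relations have valency greater than~$1$. A \emph{grid} is a pair of parabolics, each with more than one class, such that every class of one meets every class of the other in exactly one point. For the scheme formed by the orbits of a transitive group on pairs, a grid is an embedding of the group in $\Sym(a)\times\Sym(b)$ in product action. The next theorem shows that the extra conditions of~\cite{CP} are essential for a polynomial-time algorithm.

\begin{theorem}\label{grid}
All grids of an association scheme of degree $n$ can be found in time $n^{O(\log n)}$. Under ETH, for no $\varepsilon\in(0,1)$ can the existence of a grid be decided in time $n^{O((\log n)^{1-\varepsilon})}$, even for the thick scheme of a given transitive permutation group.
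\end{theorem}

The algorithm of Theorem~\ref{upper} works with the $G$-invariant subalgebras of $\End(V)$. They were described by Sage~\cite{S} and play the role of parabolics. There is no analog of the basis relations from which to generate them. Instead, we show that a minimal invariant subalgebra either carries an action of a small quotient of $G$, or contains, modulo scalars, a module of polylogarithmic multiplicity (Theorem~\ref{mult}). For the lower bounds, we pack a formula with $N$ clauses into equations on matrices of size about $\sqrt N$. These equations become an instance of the problem of extending a homomorphism from a subgroup, a problem studied for permutation groups in~\cite{Wu}.\smallskip

Section~\ref{prel} collects the facts on invariant subalgebras, and Section~\ref{smult} contains the multiplicity bound. Theorem~\ref{upper} is proved in Section~\ref{salg}. Sections~\ref{seq} and~\ref{slow}, which can be read independently of Sections~\ref{smult} and~\ref{salg}, are devoted to Theorems~\ref{lower} and~\ref{grid}.

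\section{Preliminaries}\label{prel}

\subsection{Notation}
Let $F=\FF_q$ have characteristic $p$ and algebraic closure $K$. In Sections~\ref{prel}--\ref{salg}, the group $G\le\GL(V)$ is absolutely irreducible of degree $n\ge2$. Thus $G$ spans $M=\End(V)$, on which it acts by conjugation. Subalgebras contain the identity, and \emph{invariant} means $G$-invariant. By the theorems of Wedderburn and Skolem--Noether, a tensor decomposition amounts to a factorization $M=A\otimes B$ into nonscalar invariant central simple subalgebras.

The fixed space of a group $E$ in a module $X$ is denoted by $X^E$. Logarithms are binary. A quantity is \emph{polylogarithmic} if it is at most $(\log 2n)^c$, and \emph{small} if it is at most $2^{(\log 2n)^c}$, for an absolute constant $c$. An algorithm is \emph{efficient} if it is Las Vegas and its expected time is a small number times a polynomial in $k\log q$.

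From here to the end of Subsection~\ref{sfind}, the symbols $V$ and $M$ stand for the scalar extensions to $K$. Each object that we compute is written over a finite extension of $F$ of small degree.

\subsection{Basic algorithms}
We use the following known results.
\begin{enumerate}
\item[(A1)] Over a finite field, composition factors of modules and explicit Wedderburn decompositions of semisimple algebras can be found in Las Vegas polynomial time~\cite{Ro}. This applies also to composition factors over $K$, each of which is realized over an extension of degree at most the dimension of the module.
\item[(A2)] The Smith normal form of an integer matrix, with the transforming matrices, can be found in polynomial time~\cite{KB}.
\item[(A3)] Let $\Phi$ be an $s\times s'$ matrix over a field and $t$ an indeterminate. Then zero is a root of multiplicity $s+s'-2\rk\Phi$ of the characteristic polynomial of $\operatorname{diag}(1,t,t^2,\dots)\left(\begin{smallmatrix}0&\Phi\\ \Phi^T&0\end{smallmatrix}\right)$; see~\cite{Mu}.
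\item[(A4)] Given $s$ polynomials of degree at most $e$ in $d$ variables over $F$, their isolated common zeros in $K^d$ can be found in Las Vegas time polynomial in $s$, $\log q$, and $(e+1)^{d^{O(1)}}$; see~\cite{Ch,GH}.
\end{enumerate}

\subsection{Invariant subalgebras}
The structural facts in this subsection are essentially contained in~\cite{S}. We include the proofs because the algorithm uses them.

\begin{lemma}\label{factor}
Let $V=U\otimes W$, and let the generators of $G$ be $g_i=u_i\otimes w_i$. Given the $g_i$, and the $u_i$ up to scalars and simultaneous conjugation, one can find in Las Vegas polynomial time at most $n^2$ subalgebras of $M$, one of which is $\End(U)\otimes1$.
\end{lemma}
\begin{proof}
Absorb the scalars in the $w_i$, and regard $U,W,V$ as modules for a free group. Then $W$ is a simple submodule of $U^*\otimes V$. For each composition factor $W'$ of $U^*\otimes V$, we look for an isomorphism $U\otimes W'\to V$. By Schur's lemma it is unique up to a scalar, so it determines the subalgebra.
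\end{proof}

\begin{lemma}\label{inv}
Let $D$ be an invariant subalgebra of $M$.
\begin{enumerate}
\item[(1)] $D$ is semisimple, and $G$ is transitive on its primitive central idempotents.
\item[(2)] Let $\epsilon$ be one of these idempotents and $H$ its stabilizer. Then $\epsilon V$ is a simple $H$-module and $\dim\Hom_H(\epsilon V,V)=1$. Moreover, $\epsilon V=U_0\otimes V_0$, where $\epsilon D=\End(U_0)$ and $\epsilon C_M(D)=\End(V_0)$, and $H$ acts projectively and irreducibly on $U_0$ and $V_0$.
\item[(3)] If $D'\supsetneq D$ is an invariant subalgebra, then $\dim D'\ge2\dim D$.
\item[(4)] $M$ has only finitely many invariant subalgebras.
\end{enumerate}
\end{lemma}
\begin{proof}
The subspace $\operatorname{rad}(D)V$ and the image of an invariant idempotent are submodules of $V$. This gives (1). Hence $V$ is induced from $\epsilon V$, and (2) follows from Frobenius reciprocity. In (3), let $D\cong\Mat_a(K)^c$. Then $\dim D'=c\dim\epsilon D'$, and $\epsilon D'$ is a $D$-bimodule, so its dimension is divisible by $a^2$. Thus $\dim D$ divides $\dim D'$.

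Finally, $G$ is finite, so by (2) there are finitely many possibilities for $H$ and $\epsilon V$, and these determine $\epsilon$. There are finitely many possibilities for the projective representation $U_0$, and hence for $\epsilon D$ by Lemma~\ref{factor}. This proves (4).
\end{proof}

\subsection{Minimal invariant subalgebras}
An invariant subalgebra is \emph{minimal} if it is minimal among those different from $K$. We need two results on group orders.

By Mar\'oti's theorem~\cite{Ma}, a primitive group of degree $n$, other than four Mathieu groups, either has order at most $n^{1+\log n}$, or lies between $\Alt(s)^m$ and $\Sym(s)\wr\Sym(m)$ acting on the $m$-tuples of $j$-subsets of an $s$-set. The bounds of Landazuri and Seitz~\cite{LS} imply that a simple group of Lie type with a nontrivial projective representation of degree at most $n$ in nondefining characteristic has order $n^{O(\log n)}$.

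\begin{lemma}\label{cases}
Let $A$ be a minimal invariant subalgebra and $\ov G$ the group induced by $G$ on $A$. Then either $|\ov G|$ is small, or $S\le\ov G\le\Aut(T)\wr\Sym(m)$, where $S=T_1\times\dots\times T_m$, the $T_i$ are $\ov G$-conjugate copies of a nonabelian simple group $T$, $m\le\log n$, $A^S=K$, and one of the following holds:
\begin{enumerate}
\item[(a)] $T=\Alt(s)$ with $s\ge100\log n$, and $A$ is a full matrix algebra or the algebra of functions on the $m$-tuples of $j$-subsets of an $s$-set;
\item[(b)] $T$ is of Lie type in characteristic $p$ and has no proper subgroup of index at most $n$, and $A=\End(U_1)\otimes\dots\otimes\End(U_m)$, where $U_i$ is an irreducible projective representation of $T_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z(A)\ne K$, then $A$ is commutative, and $\ov G$ is primitive on its primitive idempotents. So Mar\'oti's theorem applies.

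Otherwise $A=\End(U)$ and $\ov G\le\PGL(U)$. Let $S$ be a minimal normal subgroup of $\ov G$. Its preimage in $\GL(U)$ spans $A$ by minimality. If $S$ is abelian, then $|S|=\dim A$ and $S$ is self-centralizing in $\PGL(U)$, so $|\ov G|\le|S||\Aut(S)|$ is small. If $S=T_1\times\dots\times T_m$ is nonabelian, then $U=U_1\otimes\dots\otimes U_m$ and $S$ has trivial centralizer. Hence $m\le\log n$, and $|\ov G|$ is small whenever $|T|$ is. By the classification of finite simple groups and the two results above, $|T|$ is small outside the cases (a) and (b).
\end{proof}

\section{Multiplicities in the matrix algebra}\label{smult}

The aim of this section is the following theorem.

\begin{theorem}\label{mult}
In cases {\rm(a)} and {\rm(b)} of Lemma~\ref{cases}, the module $A/K$ has a simple submodule $X$ such that $\dim\Hom_G(X,M/K)$ is polylogarithmic.
\end{theorem}

Note that $S$ acts nontrivially on every nonzero submodule $X$ of $A/K$. Otherwise the perfect group $S$ would fix the preimage of $X$ in $A$ pointwise, contrary to $A^S=K$.

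\subsection{Two general estimates}

\begin{lemma}\label{greedy}
Let $X$ be a $KG$-module and $\Theta\subseteq X$. Assume that whenever $E$ is the pointwise stabilizer of at most $2\log n$ elements of $\Theta$, the $E$-module $X$ is generated by at most $\gamma$ elements of $\Theta$. Then $\dim\Hom_G(X,M)\le2\gamma$.
\end{lemma}
\begin{proof}
Put $h(E)=\dim M^E$, so that $1\le h(E)\le n^2$. Start with $E=G$, and replace $E$ by the stabilizer $E_x$ as long as there is $x\in\Theta$ with $h(E_x)>2h(E)$. This stops after at most $2\log n$ steps. An $E$-homomorphism $X\to M$ takes $x$ into $M^{E_x}$. So for the final group $E$,
$$
\dim\Hom_E(X,M)\le2\gamma h(E).
$$
Let $\cH=\Hom_G(X,M)$ and consider the map
$$
M\otimes\cH\to\Hom(X,M),\qquad a\otimes f\mapsto(x\mapsto af(x)).
$$
Its kernel is closed under left multiplication by $M$ and conjugation by $G$. It is therefore closed under right multiplication by $G$, and so by $M$. A sub-bimodule of $M\otimes\cH$ has the form $M\otimes\cH'$, and taking $a=1$ shows that $\cH'=0$. Thus the map is injective. It takes $M^E\otimes\cH$ into $\Hom_E(X,M)$, whence $h(E)\dim\cH\le2\gamma h(E)$.
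\end{proof}

\begin{lemma}\label{scalars}
If $E\le G$, then $\dim(M/K)^E\le\dim M^E+\log n$.
\end{lemma}
\begin{proof}
If $y\in M$ is fixed modulo $K$, then $\varphi_y(g)=y^g-y$ is a homomorphism from $E$ to $(K,+)$. The spectrum of $y$ is invariant under translation by $\varphi_y(E)$, so $|\varphi_y(E)|\le n$. The $\varphi_y$ form a vector space over the infinite field $K$. Hence one of them has kernel $E_0=\bigcap_y\ker\varphi_y$. Thus $|E:E_0|\le n$, and this space has dimension at most $\log n$.
\end{proof}

\subsection{Proof of Theorem~\ref{mult} in case (a)}
The group $\ov G$ acts on a disjoint union of $s$-sets $\Delta_1,\dots,\Delta_m$. Let $\cT$ be the set of ordered triples of distinct points lying in the same $\Delta_i$. There is a $G$-homomorphism $K\cT\to A$ with nonscalar image. If $A$ is commutative, send a triple to the function indicating that its first point belongs to the corresponding $j$-subset. If $A=\End(U)$, send it to the unique lift of order~$3$ of the corresponding $3$-cycle in the quasisimple subgroup of $\GL(U)$ covering~$T_i$. Let $X$ be a simple submodule of the image of $K\cT$ in $A/K$.

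Choose as many disjoint $3$-cycles $g_1,\dots,g_l\in T_1$ as possible subject to
$$
(1-g_1)\cdots(1-g_l)X\ne0,
$$
and take $x\ne0$ in this subspace. We have $l\ge1$, because $T_1$ acts nontrivially on $X$. Also $l\le3$, because each triple is fixed by one of any four disjoint $3$-cycles. Let $\tau\subset\Delta_1$ be a $9$-set containing the supports of the $g_i$.

By the maximality of $l$, the vector $x$ is fixed by $\Alt(\Delta_1\setminus\tau)$. It is also fixed by the pointwise stabilizer of $\Delta_1$, since this group fixes $(1-g_1)K\cT$ pointwise. So $x$ is fixed by the group $E_0$ of all elements of $G$ that stabilize $\Delta_1$ and induce on it an element of $\Alt(\Delta_1\setminus\tau)$. Since $X$ is simple, Lemma~\ref{scalars} gives
$$
\dim\Hom_G(X,M/K)\le\dim(M/K)^{E_0}\le\dim\Hom_G(K[G/E_0],M)+\log n.
$$

We apply Lemma~\ref{greedy} with $\Theta=G/E_0$. The stabilizer of $j\le2\log n$ cosets contains the preimage of the pointwise stabilizer in $S$ of at most $9j$ points. The latter group has at most $m(9j+1)^9$ orbits on the $9$-tuples of distinct points in a common $\Delta_i$. The set $G/E_0$ maps onto these tuples with fibers of size at most~$2$. So we can take $\gamma=2m(18\log n+1)^9$.\qed

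\subsection{Proof of Theorem~\ref{mult} in case (b)}
We may exclude finitely many groups $T$, since for them $|\ov G|$ is small. Let $T$ be defined over the field of order $p^f$, and let $\mathbf T$ be the corresponding simply connected algebraic group, with Lie algebra $\mathfrak g$.

We use Steinberg's theorems~\cite{St}; see also~\cite[\S5.4]{KL}. Every irreducible projective representation of $T$ over $K$ is the restriction of a simple $\mathbf T$-module, and has a unique expression $\bigotimes_{i=0}^{f-1}L_i^{(p^i)}$ with restricted simple modules $L_i$ (supported on the short roots, for the Suzuki and Ree groups). Diagonal automorphisms fix its equivalence class. The standard generator of the group of field automorphisms has order at most $3f$, and shifts the set $\{i:L_i\ne K\}\subseteq\ZZ/f\ZZ$ by one. The inner, diagonal, and field automorphisms generate a subgroup of index at most $6$ in $\Aut(T)$.\medskip

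\emph{Choice of $X$.} Write the highest weight of $U_1$ as $p^e\mu$ with $\mu$ not divisible by $p$. Then $\mathbf T$ acts on $U_1$ through a Frobenius twist of the representation $\rho$ of highest weight $\mu$. Put $\mathfrak l_1=d\rho(\mathfrak g)\subseteq\End(U_1)$. If $\langle\mu,\alpha^\vee\rangle\not\equiv0\pmod p$, then $d\rho(e_\alpha)$ is nonzero and nilpotent. Hence $\mathfrak l_1\not\subseteq K$.

An element of $\ov G$ that normalizes $T_1$ and induces an inner-diagonal automorphism acts on $\End(U_1)$ as an element of $\rho(\mathbf T)$. So it stabilizes $\mathfrak l_1$. Every element normalizing $T_1$ fixes the class of $U_1$. The set $\{i:L_i\ne K\}$ is nonempty of size at most $\log n$, so at most $3\log n$ field automorphisms fix this class. Consequently, $\mathfrak l_1$ has at most $18m\log n\le18\log^2n$ conjugates under $G$. Let $X$ be a simple submodule of the image of their sum in $A/K$.\medskip

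\noindent{\bf Claim 1.} {\it $\dim\Hom_G(X,M/K)\le\dim\Hom_G(X\otimes X,M)$.}\smallskip

The commutator of two elements of $M/K$ is a well-defined element of $M$. So
$$
\varphi\mapsto\big(x\otimes x'\mapsto[\varphi(x),\varphi(x')]\big)
$$
is a homogeneous quadratic map from the first space to the second. If the claim fails, this map vanishes at some $\varphi\ne0$, since $K$ is algebraically closed. The preimage of $\varphi(X)$ then generates a commutative invariant subalgebra. By Lemma~\ref{inv}(1), $G$ acts on it as a permutation group of degree at most $n$. As $S$ acts nontrivially on $X$, the group $T$ is a section of $\Sym(n)$. Take a minimal subgroup of $\Sym(n)$ mapping onto $T$. The stabilizer of a point moved by it maps onto a proper subgroup of $T$ of index at most $n$, a contradiction.\medskip

\noindent{\bf Claim 2.} {\it $\dim\Hom_G(X\otimes X,M)$ is polylogarithmic.}\smallskip

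If $T$ is exceptional, or classical of dimension less than $200\log n$, then $\dim X$ is polylogarithmic, and we apply Lemma~\ref{greedy} to a basis of $X\otimes X$. Otherwise, let $N$ be the natural module of $T$, over a field $F_0$. In characteristic~$2$, we treat odd-dimensional orthogonal groups as symplectic.

The nontrivial composition factors of the $\mathbf T$-module $\mathfrak g$ have dominant roots as highest weights. So there are at most two of them. They are restricted, except that for type $C$ and $p=2$ one of them is a Frobenius twist of the natural module. Hence they remain simple for $T$. They occur in $\End(N)\otimes K$, because $\mathfrak g$ has the same weights as the Lie algebra of the classical matrix group. Further, $\Aut(T)$ permutes the modules $\End(N)\otimes_\sigma K$, where $\sigma$ runs over the embeddings $F_0\to K$.

By Clifford's theorem, $X|_S$ is therefore a direct sum of at most $36\log^2n$ nontrivial simple modules $X_\nu$, on each of which only one factor $T_i$ acts. Each $X_\nu$ is spanned by the image of a semilinear equivariant map
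$$
\theta_\nu:Y_\nu\to X_\nu,
$$
where $Y_\nu$ is an $F_0T$-submodule of $\End(N)$. The group $T$ is generated by images of elements $g$ with $\rk(g-1)\le2$, and for them $\rk(y^g-y)\le4$. Since $X_\nu$ is simple and nontrivial, it is spanned by the images of matrices of rank at most $4$. Thus $X\otimes X$ is spanned by
$$
\Theta=\{\theta_\nu(y)\otimes\theta_{\nu'}(y'):\ \rk y,\ \rk y'\le4\}.
$$

Take $j\le2\log n$ elements of $\Theta$, and let $E$ be their stabilizer. They involve $2j$ matrices. There is a decomposition $N=N'\oplus N''$, orthogonal if $N$ carries a form, such that $\dim N'\le32j$ and all these matrices lie in $\End(N')$, extended by zero on $N''$. Let $T''$ be the quasisimple classical group of $N''$. The image of $E$ in $\ov G$ contains the image of $T''$ in each $T_i$. Fix $N''=P\oplus P'$ with $\dim P=32$; in the presence of a form, take $P$ hyperbolic and $P'\perp P$.

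Any two matrices $y,y'$ of rank at most $4$ are simultaneously $T''$-conjugate into $\End(N'\oplus P)$. In the linear case, $N''$ has a decomposition of the same dimensions as $P\oplus P'$ in which the first summand contains the projections of both images and the second lies in both kernels. The group $T''$ is transitive on such decompositions. In the other cases, the images of $y,y'$ and of their adjoints project into a subspace of $N''$ of dimension at most $16$. By Witt's theorem, an isometry of $N''$ takes this subspace into $P$. Composing with an isometry of $P'$, we may take it in $T''$.

It follows that the $E$-module $X\otimes X$ is generated by the elements of $\Theta$ with $y,y'\in\End(N'\oplus P)$. Their span has dimension at most $\big(36\log^2n\,(32j+32)^2\big)^2$. Now Claim~2 follows from Lemma~\ref{greedy}, and the two claims prove the theorem.\qed

\section{Finding a tensor decomposition}\label{salg}

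\subsection{Finding the minimal invariant subalgebras}\label{sfind}
We say that a list of matrices \emph{hits} a subalgebra if it contains a nonscalar element of it.\medskip

\centerline{\bf Algorithm A}\medskip

{\bf Input:} the group $G$ and an integer $\beta\ge2$.

{\bf Output:} a list of matrices.\medskip

\noindent{\bf Step 1.} Starting with $D=M$, enumerate the group induced by $G$ on $D$. If its order is at most $\beta$, record this quotient of $G$. Otherwise stop at $\beta+1$ elements $h_0,\dots,h_\beta\in G$ acting differently on $D$. For each $i<j$, repeat the step for the largest invariant subalgebra of $D$ centralized by $h_ih_j^{-1}$.\smallskip

\noindent{\bf Step 2.} For each recorded quotient $\Gamma$ and each subgroup of $\Gamma$, find its preimage $H$ in $G$. For each composition factor $V_1$ of $V|_H$ with $\dim\Hom_H(V_1,V)=1$, test whether $V$ is the direct sum of the $G$-translates of the image of $V_1$. If so, output the projections onto the summands.\smallskip

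\noindent{\bf Step 3.} For each recorded $\Gamma$ and each irreducible projective representation $U$ of $\Gamma$ of degree at most $n$, run the procedure of Lemma~\ref{factor} and output bases of the resulting subalgebras.\medskip

\begin{lemma}\label{smallq}
The output of Algorithm A has size $\beta^{O(\log n+\log\beta)}$, and is found in time polynomial in this bound and $k\log q$. It hits every minimal invariant subalgebra $A$ on which $G$ induces a group of order at most $\beta$.
\end{lemma}
\begin{proof}
If $A\subseteq D$ at Step 1, then two of the $h_i$ agree on $A$, so one of the new subalgebras contains $A$. Thus the action on $A$ factors through a recorded quotient. If $A$ is commutative, it is hit at Step 2 by Lemma~\ref{inv}(2). Otherwise it is a full matrix algebra and is hit at Step 3.

By Lemma~\ref{inv}(3), the recursion in Step 1 has depth at most $2\log n$. A group $\Gamma$ has at most $\beta^{\log\beta}$ subgroups, and their preimages are given by Schreier generators. Let $e$ be the $p'$-part of $|\Gamma|$. The group $H^2(\Gamma,\ZZ/e\ZZ)$ maps onto $H^2(\Gamma,K^\times)$ and is computed by (A2). Its order is $\beta^{O(\log\beta)}$, by Green's bound $r^{a(a-1)/2}$ for the Schur multiplier of a group of prime power order $r^a$~\cite{Gr}, applied to the Sylow subgroups. The representations in Step 3 are found by applying (A1) to the twisted group algebras.
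\end{proof}

\begin{lemma}\label{subspace}
Given a subspace $L\subseteq M/K$ of polylogarithmic dimension, one can efficiently find a list of small size that hits every minimal invariant subalgebra $A$ with $L\cap A/K\ne0$.
\end{lemma}
\begin{proof}
Let $y_1,y_2,\ldots\in M$ represent a basis of $L$. Let $j$ be least such that the span of $y_1,\dots,y_j$ meets $A/K$ nontrivially, and put $d=\dim A$. The algorithm tries all $j$ and $d$. There is a unique $c^0\in K^{j-1}$ for which
$$
y(c)=y_j+c_1y_1+\dots+c_{j-1}y_{j-1}
$$
belongs to $A$. Let $Z$ be the set of all $c$ such that $y(c)$ lies in an invariant subalgebra of dimension at most $d$. By Lemma~\ref{inv}(4), it is a finite union of affine subspaces. By minimality, $A$ is the only such subalgebra containing $y(c^0)$. So $c^0$ is an isolated point of $Z$.

Treat the $c_i$ as indeterminates. The products of at most $n^2$ conjugates of $y(c)$, including the empty product, span a space of matrix polynomials of dimension at most $n^2(n^2+1)^j$. A basis of it is found by linear algebra, adding one factor at a time. Let $\Phi(c)$ be the matrix whose columns are the basis elements. At each point $c$, these columns span the invariant subalgebra generated by $y(c)$. Thus $Z=\{c:\rk\Phi(c)\le d\}$.

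By (A3), we can compute a small number of polynomials of small degree that define $Z$. The number of variables is polylogarithmic, so (A4) finds the isolated points efficiently. We output the corresponding matrices $y(c)$.
\end{proof}

\begin{theorem}\label{hit}
One can efficiently find a list of small size that hits every nonscalar invariant subalgebra of $M$.
\end{theorem}
\begin{proof}
It suffices to hit the minimal ones. Run Algorithm A with $\beta$ equal to the small bound in Lemma~\ref{cases}. Next, for each composition factor $X$ of $M$, compute $\cH=\Hom_G(X,M/K)$. If $\dim\cH$ is within the bound of Theorem~\ref{mult}, choose $0\ne x\in X$ and apply Lemma~\ref{subspace} to $L=\{\varphi(x):\varphi\in\cH\}$. By Lemma~\ref{cases} and Theorem~\ref{mult}, this covers all cases.
\end{proof}

\subsection{Completing a pair of subalgebras}
From now on, $V$ and $M$ are again taken over $F$. Repeated use of Theorem~\ref{hit} will produce block-diagonal parts of the two tensor factors. The next lemma supplies the rest.

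\begin{lemma}\label{glue}
There is a Las Vegas polynomial-time procedure which, given nonscalar invariant subalgebras $D_1,D_2$ of $M$, returns a tensor decomposition of $G$ or nothing. It returns one whenever $G$ has a tensor decomposition $V=U\otimes W$ such that $D_1\subseteq\End(U)$, $D_2\subseteq\End(W)$, and $U$, $W$ are multiplicity-free modules for $D_1$, $D_2$.
\end{lemma}
\begin{proof}
Let $U_0$ be the direct sum of the simple $D_1$-modules, each taken once, and define $W_0$ similarly for $D_2$. Check that $D_1$ and $D_2$ commute, and find an isomorphism of $D_1\otimes D_2$-modules $V\cong U_0\otimes W_0$. If this is impossible, return nothing. Otherwise identify these modules and put $A_0=\End(U_0)\otimes1$.

The centralizer of $D_1D_2$ is $Z=Z(D_1)\otimes Z(D_2)$. So under the hypothesis of the lemma, $\End(U)=cA_0c^{-1}$ for some $c\in Z^\times$. A generator $g$ of $G$ induces automorphisms of $D_1$ and $D_2$. These are realized by some $u_g\in\GL(U_0)$ and $w_g\in\GL(W_0)$, because twisting only permutes the simple modules. Hence $g=z_g(u_g\otimes w_g)$ with $z_g\in Z^\times$.

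We have $Z\otimes K=K^{I\times J}$, where $I$ and $J$ index the primitive idempotents of the two centers. By Lemma~\ref{inv}(1), $G$ is transitive on $I\times J$, and $Z$ splits over an extension $F'$ of degree at most $n$. For invertible $c\in Z\otimes K$,
$$
c^{-1}gc=c^{-1}(gcg^{-1})z_g\,(u_g\otimes w_g).
$$
So $cA_0c^{-1}$ spans an invariant subalgebra over $K$ if and only if each of the $I\times J$ arrays $c^{-1}(gcg^{-1})z_g$ has rank one.

Let $\cL$ be the lattice of integer $I\times J$ arrays with zero row and column sums. Define $\chi_c:\cL\to K^\times$ by $\chi_c(\lambda)=\prod c_{ij}^{\lambda_{ij}}$. Then $c$ has rank one exactly when $\chi_c=1$. Every homomorphism $\cL\to K^\times$ equals $\chi_c$ for a unique $c$ with ones in the first row and column. The $K$-span of $cA_0c^{-1}$ depends only on $\chi_c$.

Let $\phi$ be the permutation of $I\times J$ induced by the Frobenius map over $F$. Consider the equations
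\begin{equation}\label{chi}
\chi(g^{-1}\lambda-\lambda)=\chi_{z_g}(\lambda)^{-1},\qquad \chi(q\phi^{-1}\lambda-\lambda)=1,
\end{equation}
where $g$ runs over the generators and $\lambda$ over a basis of $\cL$. The first ones say that the subalgebra is invariant. The second ones say that the Frobenius map fixes $c$ up to an array of rank one. They hold if $c\in Z^\times$, and they imply that the subalgebra is defined over $F$ and that $\chi$ takes values in $F'$. Thus every solution yields a tensor decomposition over $F$, and a solution exists under the hypothesis of the lemma.

The equations prescribe $\chi$ on generators of a sublattice $\cL'\supseteq\mathfrak a\cL$, where $\mathfrak a$ is the augmentation ideal of $\ZZ G$. Put $e=|I||J|\le n$. Then $e$ times the orthogonal projection onto $\cL\otimes\mathbb Q$ is a $G$-homomorphism $\ZZ^{I\times J}\to\cL$. By transitivity, $\cL\subseteq\mathfrak a\ZZ^{I\times J}$. Applying the homomorphism gives $e\cL\subseteq\mathfrak a\cL\subseteq\cL'$.

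So (A2) turns \eqref{chi} into consistency checks and independent equations $x^d=\mu$ with $d\mid e$. We solve them by factoring polynomials of degree at most $n$ over $F'$.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Let $y$ be a matrix over a finite extension of $F$. Its \emph{components} are the matrices over $F$ obtained by expanding its entries in an $F$-basis. If $A\subseteq M$ is a subspace and $y\in A\otimes K$, then the components lie in $A$.\medskip

\centerline{\bf Algorithm B}\medskip

{\bf Input:} an absolutely irreducible group $G\le\GL(V)$.

{\bf Output:} a tensor decomposition of $G$, if there is one.\medskip

\noindent{\bf Step 1.} Put $\cD=\{F\}$.\smallskip

\noindent{\bf Step 2.} While $\cD$ has an unprocessed member $D$, find $\epsilon$, $H$, $V_0$ as in Lemma~\ref{inv}(2) for $D\otimes K$. If $\dim V_0>1$, lift the generators of $H$ to matrices on $V_0$, and apply Theorem~\ref{hit} to the group they generate. Regard each nonscalar $y\in\End(V_0)$ from the list as an element of $M\otimes K$. Add to $\cD$ the invariant subalgebra $D(y)$ generated by $D$ and the components of $y$.\smallskip

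\noindent{\bf Step 3.} Apply Lemma~\ref{glue} to all pairs of nonscalar members of $\cD$. Output a decomposition if one is found. Otherwise declare that none exists.\medskip

In Step 2, the space $V_0$ is defined over an extension of degree at most $n$, and $H$ has at most $kn$ Schreier generators. The matrix $y$ is a noncentral element of the centralizer of $D\otimes K$, so $D(y)\ne D$. By Lemma~\ref{inv}(3), every member of $\cD$ is reached in at most $2\log n$ steps. Hence $|\cD|$ is small and the algorithm is efficient.

Suppose that $V=U\otimes W$ is a tensor decomposition, and put $A=\End(U)$. Let $D$ be a maximal member of $\cD$ contained in $A$. If $U$ is not multiplicity-free for $D$, then $C_A(D)$ is noncommutative. By Lemma~\ref{inv}(1), so is $\epsilon(C_A(D)\otimes K)$. This is an $H$-invariant subalgebra of $\End(V_0)$, so it is hit by some $y$ at Step 2. Then $D\subsetneq D(y)\subseteq A$, a contradiction. The same argument applies to $W$. Thus Step 3 finds a decomposition.\smallskip

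Now let $G$ be solvable. A solvable group induces a group of order at most $d^4$ on a minimal invariant subalgebra of dimension $d$. Indeed, by the proof of Lemma~\ref{cases}, the induced group is primitive of degree $d$, or has a self-centralizing minimal normal subgroup of order $d$. In either case its order is that of a solvable primitive group of degree $d$, which is at most $d^4$ by the P\'alfy--Wolf theorem~\cite{Pa,Wo}.

So in Step 2 we may replace Theorem~\ref{hit} by Algorithm A with $\beta=d^4$, for $d=2,\dots,n^2$. From the list for $d$, keep only those $y$ with $\dim D(y)\ge d\dim D$. No required element is lost: if $y$ hits a minimal subalgebra $A'$ of dimension $d$, then $D(y)\otimes K$ contains the direct sum of the conjugates of $\epsilon D\otimes A'$.

By Lemma~\ref{smallq}, the list for $d$ has size $n^{O(\log d)}$. The product of the values of $d$ along a chain is at most $n^2$, and there are $n^{O(\log n)}$ such sequences of values. Hence $|\cD|=n^{O(\log n)}$, and the stated running time follows.\qed

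\section{Systems of matrix equations}\label{seq}

Fix a prime $r$. An \emph{$(m,t)$-system} is a set of equations in unknown matrices $Y_1,\dots,Y_t\in\Mat_m(\FF_r)$, each of one of the forms
$$
Y_i=C,\qquad Y_i+Y_j=Y_l,\qquad Y_iY_j=Y_l,
$$
where $C$ is a constant matrix. The proof of the next lemma computes entrywise products by matrix products. The device for this goes back to Behrend~\cite{Be} and Ruzsa and Szemer\'edi~\cite{RS}; compare Strassen~\cite{Str}. The routing argument is that of Bene\v s networks~\cite{Bn}.

\begin{lemma}\label{sat}
Let $\delta>0$. Given a $3$-CNF formula with $N$ clauses, one can construct in polynomial time an $(m,t)$-system, with $m$ even and $mt^3=O(N^{1/2+\delta})$, which is solvable if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Fix an integer $d$. Put $b=\lceil(3N)^{1/(2d)}\rceil$, $B=\{0,\dots,b-1\}^d$, and $m=(4b)^d$. Index rows and columns by $\{0,\dots,4b-1\}^d$. An \emph{array} is a matrix supported on $B\times B$. Call an operation \emph{cheap} if it can be computed with $O_d(b^c)$ matrix additions, matrix multiplications, and constants, where $c$ is an absolute constant.\smallskip

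\emph{Linear operations.} A linear map of $\Mat_m=\Mat_{4b}^{\otimes d}$ acting on one tensor factor is a sum of at most $(4b)^4$ maps $Y\mapsto CYC'$. So a tensor product of $d$ linear maps is cheap. This covers the projection onto arrays, the cyclic shifts of one of the $2d$ coordinates of $B\times B$, and the following three maps, where $i,s\in B$ and all other entries are discarded:
\begin{itemize}
\item $\alpha$ moves the entry $(i,s)$ to $(i,i+s)$;
\item $\beta$ moves the entry $(i,s)$ to $(i+s,i+2s)$;
\item $\gamma$ moves the entry $(i,i+2s)$ to $(i,s)$.
\end{itemize}
For an array $x$ and $0\le\nu\le db^2$, let $x^{(\nu)}$ retain only the entries $(i,s)$ with $\|s\|^2=\nu$. This is cheap too. Indeed, the parts of $x$ with prescribed $s_1^2+\dots+s_j^2$ are obtained from those with prescribed $s_1^2+\dots+s_{j-1}^2$ by additions and maps acting on the $j$th factor.\smallskip

\emph{Entrywise products.} The entrywise product of arrays is cheap, because
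$$
x\circ y=\sum_\nu\Big(\gamma\big(\alpha(x^{(\nu)})\,\beta(y^{(\nu)})\big)\Big)^{(\nu)}.
$$
To verify this, note that $x(i,s')y(i',s'')$ contributes to the entry $(i,s)$ exactly when $i+s'=i'+s''$, $i'+2s''=i+2s$, and $\|s'\|=\|s''\|=\|s\|$. Then $s'+s''=2s$. Strict convexity gives $s'=s''=s$, and so $i'=i$.\smallskip

\emph{Permutations.} Every permutation of a product set $P\times P'$ is a product of three permutations, of which the outer two change only the $P$-coordinate and the middle one only the $P'$-coordinate. To find them, split into perfect matchings the $|P|$-regular bipartite multigraph joining the $P'$-coordinate of each point to that of its image. By induction, every permutation of $B\times B$ is a product of $4d-1$ permutations, each changing only one coordinate. Such a factor acts on an array as a sum of $b$ cyclic shifts of its entrywise products with constant arrays. So every fixed permutation of the entries is cheap.\smallskip

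Now assign distinct positions of $B\times B$ to the $3N$ occurrences of literals. Let $\pi$ permute the occurrences of each variable cyclically, and let $\kappa$ do the same for each clause. Both fix the unused positions. Let $c_0$ be the array with ones at the positive occurrences and zeros elsewhere. Impose on an unknown array $x$ the conditions
$$
\pi(x)=x,\qquad u\circ\kappa(u)\circ\kappa^2(u)=0,\quad\text{where }u=x-c_0.
$$
They say that each variable has a single value in $\FF_r$, that each clause has a literal made true by it, and that $x$ vanishes at the unused positions. A value outside $\{0,1\}$ makes no literal true and can be replaced by $0$. So the conditions are solvable exactly when the formula is satisfiable.

Introducing an unknown for every intermediate result gives $t=O_d(b^c)$. Thus $mt^3=O_d(N^{1/2+3c/(2d)})$, and it remains to take $d$ large.
\end{proof}

\section{The lower bounds}\label{slow}

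\subsection{An extension problem}
Let $\cS$ be an $(m,t)$-system with $m$ even. Adding four unknowns, we assume that it includes the constant equations
$$
Y_1=I,\quad Y_2=C_2,\quad Y_3=C_3,\quad Y_4=C_2C_3,\qquad
C_2=\begin{pmatrix}0&I\\0&0\end{pmatrix},\quad C_3=\begin{pmatrix}0&0\\I&0\end{pmatrix}.
$$
The matrix $C_2C_3-C_3C_2$ is invertible.

Put $R=\FF_r[z]/(z^4)$, $\Delta=R^m$, and $\Sigma=\Delta\oplus\Delta$. Embed $\GL_m(R)$ in $\GL(\Sigma)$ by $h\mapsto h\oplus h^{-T}$. For $Y\in\Mat_m(\FF_r)$, define an operator $\widehat Y$ on $\Sigma$ by
$$
1+\widehat Y=(1+zY)\oplus(1+zY^T)^{-1},
$$
and put $w=\widehat I$. Then $w$ commutes with every $\widehat Y$, and $w^i\Sigma=z^i\Sigma$. The standard basis makes $\Sigma$ a free module over $\FF_r[w]/(w^4)$, and
\begin{equation}\label{hat}
\widehat Y\equiv w\,(Y\oplus Y^T)\pmod{w^2}.
\end{equation}
Let $Q$ be a subgroup of $\pm(1+z^3\Mat_{2m}(\FF_r))$, to be chosen later. It commutes with every $\widehat Y$.

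Let $\Lambda$ be the $\FF_r$-algebra generated by $y_1,\dots,y_t$, subject to the relations that $y_1$ is central and all words of length $4$ vanish. The elements $1+y_s$ generate an $r$-group $E$ that spans $\Lambda$. Let $\mathcal F\subset\Lambda$ consist of the elements
$$
y_i+y_j-y_l,\qquad y_iy_j-y_ly_1,\qquad(y_2y_3-y_4y_1)y_s,
$$
taken respectively for the sum equations of $\cS$, for its product equations, and for all $s$. Let $\Lambda$ and $Q$ act on the first and second factors of $\Lambda\otimes_{\FF_r}\Sigma$. Define $L$ as the quotient of this space by the smallest $Q$-invariant $\Lambda$-submodule containing
\begin{equation}\label{rel}
y_s\otimes\sigma-1\otimes\widehat C\sigma\qquad\text{and}\qquad f\otimes\sigma_0,
\end{equation}
for all equations $Y_s=C$ and all $\sigma\in\Sigma$, $f\in\mathcal F$, $\sigma_0\in\Delta\oplus0$.

A solution of $\cS$ makes $\Sigma$ a $\Lambda$-module by $y_s\mapsto\widehat Y_s$. On $\Delta\oplus0$, the element $y_s$ acts as $zY_s$. So the evaluation map $\Lambda\otimes\Sigma\to\Sigma$ kills \eqref{rel}, and induces an $E\times Q$-homomorphism $L\to\Sigma$ taking $1\otimes\sigma$ to $\sigma$. In particular, if $1\otimes\Sigma$ does not embed in $L$, then $\cS$ is unsolvable, and this is detected by linear algebra. From now on we assume that $\Sigma\subseteq L$. By \eqref{rel}, $y_1$ acts on $\Sigma$ as $w$. Put
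$$
\Gamma=L\rtimes(E\times Q),\qquad H=\Sigma\rtimes Q,\qquad a=|\Gamma:H|.
$$
Then $a\ge|E|>4$. Since $\dim\Lambda\le2t^3$, we also have
\begin{equation}\label{size}
\log|\Gamma:Q|=O(mt^3).
\end{equation}

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(1)] If $\cS$ is solvable, then the identity map of $H$ extends to a homomorphism $\theta:\Gamma\to\Sigma\rtimes\langle\GL_m(R),Q\rangle$.
\item[(2)] If $\Sigma$ has an $E$-invariant complement $J$ in $L$, then $\cS$ is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from the evaluation map above. In (2), the isomorphism $\Sigma\cong L/J$ makes $\Sigma$ a $\Lambda$-module. In it, $y_s$ acts as $\widehat C$ for each equation $Y_s=C$, and $\mathcal F$ kills $\Delta\oplus0$. Every $y_s$ commutes with $w$ and satisfies $w^3y_s=0$. Hence $y_s\equiv wZ_s\pmod{w^2}$ for some $Z_s\in\Mat_{2m}(\FF_r)$. By \eqref{hat}, $Z_s=C\oplus C^T$ for each equation $Y_s=C$.

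Every $f\in\mathcal F$ is homogeneous of degree at most $3$. So $f(Z_1,\dots,Z_t)$ kills $\FF_r^m\oplus0$. The kernel of
$$
Z_2Z_3-Z_4Z_1=0\oplus(C_3C_2-C_2C_3)^T
$$
is exactly $\FF_r^m\oplus0$. Thus the elements of $\mathcal F$ of the third kind show that every $Z_s$ preserves this subspace. The restrictions of the $Z_s$ to it solve $\cS$.
\end{proof}

Each of the two constructions below produces, in time polynomial in its degree $n$, an instance with $\log n=O(mt^3)$ that is decomposable exactly when $\cS$ is solvable. This suffices for the lower bounds. Indeed, apply Lemma~\ref{sat} with $\delta=\varepsilon/4$. An algorithm with running time $n^{O((\log n)^{1-\varepsilon})}$ would then decide satisfiability in time
$$
2^{O(N^{(1/2+\varepsilon/4)(2-\varepsilon)})}=2^{O(N^{1-\varepsilon^2/4})},
$$
contrary to ETH.

\subsection{Proof of Theorem~\ref{lower}}
Let $\zeta\in F$ have order $r$, and let $Q$ be the subgroup $1+z^3\Mat_m(\FF_r)$ of $\GL_m(R)$. On $\Sigma$, it consists of the operators $1+w^3(C\oplus C^T)$.

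For $u,v\in\Delta$, let $\langle v,u\rangle$ be the coefficient of $z^3$ in $v^Tu$. This form is nondegenerate. On the space $W$ of functions $\Delta\to F$, define
$$
P_{(u,v)}\psi(x)=\zeta^{\langle v,x\rangle}\psi(x-u),\qquad P_h\psi(x)=\psi(h^{-1}x).
$$
This gives a monomial projective representation $\rho$ of $\Sigma\rtimes\GL_m(R)$, with cocycle in $\langle\zeta\rangle$. The $P_\sigma$, $\sigma\in\Sigma$, form a basis of $\End(W)$. Their commutators are given by the nondegenerate alternating form $\langle v,u'\rangle-\langle v',u\rangle$ on $\Sigma$, which $\GL_m(R)$ preserves.

Choose representatives $g_1=1,g_2,\dots,g_a$ of $\Gamma/H$, and write $gg_i=g_{g(i)}\kappa(g,i)$ with $\kappa(g,i)\in H$. Let $V=V_1\oplus\dots\oplus V_a$ with $V_i=W$. Let $G$ consist of all operators that, for some $g\in\Gamma$ and some integers $e_i$, map each $V_i$ to $V_{g(i)}$ by $\zeta^{e_i}\rho(\kappa(g,i))$.

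Then $G$ is a monomial $r$-group containing the group $D\cong\langle\zeta\rangle^a$ of block scalars. It is absolutely irreducible: $D$ spans the projections onto the blocks, $\rho(H)$ spans $\End(V_1)$, and $G$ is transitive on the blocks. Generators of $G$ are computed in time polynomial in $n=\dim V$, and $\log n=O(mt^3)$ by \eqref{size}.\smallskip

Suppose that $\cS$ is solvable, and take $\theta$ from Lemma~\ref{ext}(1). Then
$$
\kappa(g,i)=\theta(g_{g(i)})^{-1}\theta(g)\theta(g_i).
$$
After the change of basis $\rho(\theta(g_i))$ in each $V_i$, every element of $G$ is the Kronecker product of a monomial $a\times a$ matrix and some $\rho(\theta(g))$.\smallskip

Conversely, let $\End(V)=A\otimes B$ be a tensor decomposition of $G$. Both factors are spanned by eigenvectors of $D$. An eigenvector with a nontrivial character lies in $\Hom(V_i,V_j)+\Hom(V_j,V_i)$ for some pair $\{i,j\}$. Suppose that both $A$ and $B$ contain such eigenvectors, say $x$ and $y$. As $G$ is transitive on $a>4$ blocks, we may conjugate $x$ so that the two pairs are disjoint. Then $xy=0$, which is impossible in $A\otimes B$. So we may assume that $D$ centralizes $B$.

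Thus $B$ is block diagonal, and $\Gamma$ acts on it. Since $B$ is simple, restriction to $V_1$ embeds it $H$-equivariantly in $\End(W)$. The eigenspaces of $\Sigma$ in $\End(W)$ are the lines $FP_\sigma$. Hence the image of $B$ is spanned by the $P_\sigma$ with $\sigma$ in a $Q$-invariant subgroup $\Sigma_2\ne0$. This subgroup is nondegenerate, because $B$ is central. So $\Sigma=\Sigma_1\oplus\Sigma_2$, where $\Sigma_1=\Sigma_2^\perp$.

Let $J$ be the kernel of the action of $L$ on $B$. It is $E$-invariant, and $J\cap\Sigma=\Sigma_1$. An element of $L$ commutes with $\Sigma$, so it multiplies the $P_\sigma$ by the values of a character of $\Sigma_2$. Every such character is realized by an element of $\Sigma$. Therefore $J+\Sigma=L$. By Lemma~\ref{ext}(2), it remains to prove that $\Sigma_1=0$.

The subgroup $\Sigma_1=J\cap\Sigma$ is $w$-invariant. So is $\Sigma_2$, because $1+w$ preserves the form. Hence $\Sigma_2\cap w^3\Sigma=w^3\Sigma_2$, and the image $\ov\Sigma_2$ of $\Sigma_2$ in $\Sigma/w\Sigma=\FF_r^m\oplus\FF_r^m$ is nonzero. The $Q$-invariance of $\Sigma_2$ now shows that $\ov\Sigma_2$ is invariant under all $C\oplus C^T$. These matrices generate $\Mat_m\oplus\Mat_m$, since they generate a subdirect product containing $0\oplus(C_3C_2-C_2C_3)^T$. So $\ov\Sigma_2$ is one of the two summands or the whole space.

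If $\ov\Sigma_2=\FF_r^m\oplus0$, then $w^3\Sigma_2=z^3\Delta\oplus0$ is orthogonal to $\Sigma_2\subseteq\Delta\oplus z\Delta$, contrary to nondegeneracy. The other summand is excluded in the same way. By Nakayama's lemma, $\Sigma_2=\Sigma$, as required.\qed

\subsection{Proof of Theorem~\ref{grid}}
All classes of a parabolic of an association scheme have the same size. So chains of parabolics have length at most $\log n$, and every parabolic is generated by at most $\log n$ basis relations. As there are at most $n$ basis relations, all pairs of parabolics can be inspected in time $n^{O(\log n)}$.\smallskip

For the lower bound, take $r=3$ and $Q=\pm(1+z^3\Mat_{2m}(\FF_3))$. Put
$$
\Omega=\Gamma/Q\times\FF_3.
$$
The fibers of the map $\Omega\to\Gamma/H$ are $a$ blocks, the first of which is $\Sigma\times\FF_3$. Let $D_i\cong\Sym(3)$ permute the last coordinate in the $i$th block and fix all other points. Let $G$ be the transitive group generated by $\Gamma$ and the $D_i$. Its scheme is computed in time polynomial in $n=|\Omega|$, and $\log n=O(mt^3)$ by \eqref{size}.

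The stabilizer of the point $(0,0)$ of the first block contains the $D_i$ with $i\ne1$, a transposition from $D_1$, and $-1\in Q$. So it fixes no other point, and the scheme is thick. Its parabolics are the $G$-invariant equivalence relations.

If $\cS$ is solvable, then $gQ\mapsto(gH,\theta(g)0)$ is a $\Gamma$-equivariant bijection from $\Gamma/Q$ to $\Gamma/H\times\Sigma$. This gives the grid $\Omega=(\Gamma/H\times\FF_3)\times\Sigma$.\smallskip

Conversely, let $\Omega=\Omega_1\times\Omega_2$ be a grid. If $D_i$ moves $\alpha\in\Omega_1$ and $D_j$ moves $\beta\in\Omega_2$, then both move $(\alpha,\beta)$, so $i=j$. The $D_i$ are conjugate and $a>1$. So we may assume that they all act trivially on $\Omega_2$.

Then the first block, being the support of $D_1$, has the form $\Omega_1'\times\Omega_2$. Passing to the orbits of $D_1$, we get an $H$-invariant decomposition $\Sigma=(\Omega_1'/D_1)\times\Omega_2$. Its classes through $0$ are $Q$-invariant subgroups with $\Sigma=\Sigma_1\oplus\Sigma_2$, where $\Sigma_1$ is the kernel of $\Sigma$ on $\Omega_2$ and $|\Sigma_2|=|\Omega_2|>1$.

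Let $J$ be the kernel of $L$ on $\Omega_2$. It is $E$-invariant. Since $L$ is abelian and $\Sigma$ is transitive on $\Omega_2$, we have $J+\Sigma=L$. Further, $J\cap\Sigma=\Sigma_1$ is a proper $w$-invariant subgroup of $\Sigma$. By Nakayama's lemma, $\Sigma_2\not\subseteq z\Sigma$. The $Q$-invariance of $\Sigma_2$ then gives $\Sigma_2\supseteq z^3\Sigma=\ker w$. So the nilpotent operator $w$ is injective on $\Sigma_1$, and $\Sigma_1=0$. By Lemma~\ref{ext}(2), the system $\cS$ is solvable.\qed

\begin{thebibliography}{99}

\bibitem{AS} N.~Ankaralioglu and \'A.~Seress, \emph{Computing tensor decompositions of finite matrix groups}, Discrete Math. Theor. Comput. Sci. \textbf{13} (2011), no.~4, 5--14.

\bibitem{A} M.~Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem{BPS} R.~W.~Baddeley, C.~E.~Praeger, and C.~Schneider, \emph{Identifying Cartesian decompositions preserved by transitive permutation groups}, arXiv:math/0306039.

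\bibitem{Be} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA \textbf{32} (1946), 331--332.

\bibitem{Bn} V.~E.~Bene\v s, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.

\bibitem{CP} G.~Chen and I.~Ponomarenko, \emph{Tensor products of coherent configurations}, arXiv preprint, May 2021.

\bibitem{Ch} A.~L.~Chistov, \emph{Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time}, J. Soviet Math. \textbf{34} (1986), 1838--1882.

\bibitem{GH} M.~Giusti and J.~Heintz, \emph{Algorithmes -- disons rapides -- pour la d\'ecomposition d'une vari\'et\'e alg\'ebrique en composantes irr\'eductibles et \'equidimensionnelles}, Progr. Math. \textbf{94} (1991), 169--194.

\bibitem{Gr} J.~A.~Green, \emph{On the number of automorphisms of a finite group}, Proc. Roy. Soc. London Ser. A \textbf{237} (1956), 574--581.

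\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci. \textbf{63} (2001), 512--530.

\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem{KN} N.~Kayal and T.~Nezhmetdinov, \emph{Factoring groups efficiently}, Proc. ICALP 2009, 585--596.

\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem{LS} V.~Landazuri and G.~M.~Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LO} C.~R.~Leedham-Green and E.~A.~O'Brien, \emph{Recognising tensor products of matrix groups}, Internat. J. Algebra Comput. \textbf{7} (1997), 541--559.

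\bibitem{Ma} A.~Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

\bibitem{Mu} K.~Mulmuley, \emph{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}, Combinatorica \textbf{7} (1987), 101--104.

\bibitem{OB} E.~A.~O'Brien, \emph{Algorithms for matrix groups}, Groups St Andrews 2009 in Bath, Cambridge Univ. Press, 2011.

\bibitem{Pa} P.~P.~P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra \textbf{77} (1982), 127--137.

\bibitem{Ro} L.~R\'onyai, \emph{Computing the structure of finite algebras}, J. Symbolic Comput. \textbf{9} (1990), 355--373.

\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Colloq. Math. Soc. J\'anos Bolyai \textbf{18} (1978), 939--945.

\bibitem{Ry} A.~Ryba, \emph{Recognition of absolutely irreducible matrix groups that are tensor decomposable or induced}, J. Algebra \textbf{610} (2022).

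\bibitem{S} D.~S.~Sage, \emph{Group actions on central simple algebras}, J. Algebra \textbf{250} (2002), 18--43.

\bibitem{St} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

\bibitem{Str} V.~Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. \textbf{375/376} (1987), 406--443.

\bibitem{Wi} J.~B.~Wilson, \emph{Finding direct product decompositions in polynomial time}, arXiv:1005.0548.

\bibitem{Wo} T.~R.~Wolf, \emph{Solvable and nilpotent subgroups of $\GL(n,q^m)$}, Canad. J. Math. \textbf{34} (1982), 1097--1111.

\bibitem{Wu} A.~Wuu, \emph{Homomorphism extension}, arXiv:1802.08656.

\end{thebibliography}

\end{document}
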